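# Prescribing folds and cusps on surfaces with two moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Eliashberg–Ryabichev theorem, which says when a map of closed surfaces is homotopic to a map with prescribed folds and cusps. Neither surface need be orientable. The proof uses no h-principle, immersion theory or obstruction theory. One integral formula realizes two local moves on the singular locus, and these moves connect any two loci with the same invariants.

## 1. Introduction

Let $M$ and $N$ be closed connected smooth surfaces. A smooth map $M\to N$ is *generic* if each critical point is, in suitable coordinates, a *fold* $(x,y)\mapsto(x,y^2)$ or a *cusp* $(x,y)\mapsto(x,y^3+xy)$. A cusp *points to* the side $3y^2+x>0$ of the critical curve. This is the side of the vector $\partial_x$, whose image points out of the tip of the cusp.

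A *pattern* $(C,P)$ consists of a nonempty closed 1-submanifold $C\subset M$ and a finite set $P\subset C$, with a side of $C$ chosen at each point of $P$. We call $C$ a curve, although it may be disconnected, and we call the points of $P$ cusps. A generic map *has pattern* $(C,P)$ if its critical set is $C$ and its cusps are the points of $P$, pointing to the chosen sides. In [R1] such a map is called a $(C,P)$-immersion.

The components of $M\setminus C$ are *regions*. A cusp points from its *back* region into its *front* region, and the two may coincide.

Square brackets denote Poincaré dual classes mod 2. We have $[C]=0$ exactly when there is a *colouring*, that is, a decomposition $M=M_+\cup M_-$ into two subsurfaces with $M_+\cap M_-=\partial M_\pm=C$. Given a colouring, put $\sigma(p)=\pm1$ if $p\in P$ points into $M_\pm$, and
$$\kappa=\chi(M_+)-\chi(M_-)+\sum_{p\in P}\sigma(p).$$
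In the notation of [R1], $\kappa=\chi(M_+)-\chi(M_-)-n_++n_-$. Exchanging the colours changes the sign of $\kappa$.

If $f^*w_1(N)=w_1(M)$, the local orientations of $M$ can be matched continuously along $f$ with those of $N$. Then $\deg f$ denotes the absolute value of the degree with orientation coefficients. For smooth $f$ it is computed by counting the preimages of a regular value with signs.

**Theorem 1** ([R1, Theorem 1]). *A continuous map $f:M\to N$ is homotopic to a generic map with pattern $(C,P)$ if and only if*

1. $[C]=w_1(M)+f^*w_1(N)$;
2. $[P]=w_2(M)+f^*w_2(N)$;
3. *if $[C]=0$, then $|\kappa|=|\deg f\cdot\chi(N)|$.*

### Previous proofs

Eliashberg [E1, Theorems 4.8, 4.9] proved the theorem for orientable $N$, and Ryabichev [R1] proved it in general. Ryabichev builds a twisted tangent bundle from $(C,P)$ and identifies it with $f^*TN$ by classifying plane bundles. He then applies Hirsch's immersion theorem and Eliashberg's h-principle for folded maps.

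The extension to all dimensions in [R2] rests on the same h-principle. The later treatment of folded maps in [EM] rests on the wrinkling theorem. I know of no earlier proof of Theorem 1 that avoids an h-principle.

### What is new

The contribution is the proof, which occupies §§2–4 and uses none of these tools. Its core is Proposition 5: two local moves connect any two patterns with the same invariants. Both moves are realized by the formula in Lemma 2, so no cusp elimination theorem is quoted either.

For completeness, §5 derives the other theorem of [R1], which does not fix the homotopy class, and corrects a small omission in its statement.

### Borrowed ideas

Changing a singular locus by surgeries, and obtaining inverse surgeries from direct ones, goes back to Eliashberg [E1, E2]. The two moves are the swallowtail homotopy and Levine's cusp elimination [L]. Saeki [S] used them to perform band surgeries and prescribe singular loci for sources of dimension at least 3. Step 1 of §4 follows his idea. On surfaces, Millett [M], Kálmán [Ka] and Wrazidlo [Wr] used such moves to control the number of cusps or of singular components.

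The necessary conditions are essentially due to Thom [T] and Quine [Q]. We prove them by a Riemann–Hurwitz count, in the spirit of [DF].

### Facts assumed

Besides textbook differential topology, the proof of Theorem 1 uses only two facts of Whitney [Wh]; see also [GG, Chapter VI].

**(W1)** Generic maps whose critical values form a finite graph (a curve with finitely many cusps and transverse crossings) are $C^\infty$-dense. Folds and cusps persist under small perturbations, and a small perturbation of a generic map has an isotopic pattern.

**(W2)** Consider a map $(x,y)\mapsto(x,u(x,y))$, where $0$ is a regular value of $u_y$. A point of the critical curve $\{u_y=0\}$ is a fold exactly when the tangent there is not vertical ($u_{yy}\ne0$). It is a cusp exactly when the curve has a quadratic vertical tangency ($u_{yy}=0\ne u_{yyy}$).

The normal form shows that a cusp points to the side on which the sign of the Jacobian equals the local degree at the cusp. In (W2), that local degree is the sign of $u_y$ at nearby points of the vertical line through the cusp. Hence:

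**(D)** In (W2), a cusp points to the side of the curve that contains its vertical tangent line.

## 2. Necessity

Let $g\simeq f$ have pattern $(C,P)$. Its Jacobian $J$ is a section of the line bundle $L=\operatorname{Hom}(\Lambda^2TM,g^*\Lambda^2TN)$ and vanishes transversally along $C$. So $[C]=w_1(L)$, which is (1).

By (W1) we may assume that $g(C)$ is a finite graph. Triangulate $N$ so that $g(C)$ is a subcomplex and $g(P)$ consists of vertices. By the normal forms and compactness, $g$ is a finite covering over each open simplex. The preimages therefore divide $M$ into finitely many open cells, each mapped homeomorphically onto an open simplex. Both $C$ and $P$ are unions of cells.

Suppose $[C]=0$, and orient $L$ so that $J>0$ inside $M_+$. The local degree of $g$ is then $\pm1$ inside $M_\pm$, zero at folds, and $\sigma(p)$ at a cusp $p$. On every fibre of $g$ the local degrees add up to the same integer $d=\pm\deg f$, as one sees by moving to a nearby regular value. Add the local degrees over all cells $e$ of $M$ with weights $(-1)^{\dim e}$. This gives
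$$d\,\chi(N)=\big(\chi(M_+)-\chi(C)\big)-\big(\chi(M_-)-\chi(C)\big)+\sum_{p\in P}\sigma(p)=\kappa,$$
which is (3).

For arbitrary $[C]$, make the same count mod 2. The local degree is $0$ at folds and $1$ elsewhere. If $d_2$ is the mod 2 degree of $f$, then
$$d_2\,\chi(N)\equiv\chi(M)-\chi(C)+|P|\pmod 2.$$
This is (2), since $\chi(C)=0$ and $w_2$ is the Euler characteristic mod 2. ∎

## 3. The two moves

Let $\alpha$ be an embedded arc that meets $C$ exactly at its two ends, transversally. Thicken it to a narrow band whose short sides lie on $C$. *Band surgery* along $\alpha$ replaces the short sides by the long sides. It is undone, up to isotopy, by band surgery along an arc across the band.

Besides isotopies of $M$, we allow two moves on patterns.

- **Birth.** On a segment of $C$ without cusps, add two cusps pointing to opposite sides, in either order.
- **Merge.** Suppose both ends of $\alpha$ are cusps that point to the side on which $\alpha$ leaves $C$. Do band surgery along $\alpha$ and delete these two cusps.

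The moves preserve $[C]$ and the parity of $|P|$. They also carry colourings along, with the band changing colour, and they preserve $\kappa$. Indeed, a birth adds two cusps of opposite signs. A merge along an arc in $M_+$ raises $\chi(M_+)$ by 1, lowers $\chi(M_-)$ by 1, and deletes two cusps with $\sigma=+1$. The case of $M_-$ is symmetric.

We now realize the moves by homotopies. Let $g$ be generic with pattern $(C,P)$. A *box* is a rectangle $R=[x_0,x_1]\times[-\delta,\delta]$ in a chart of $M$, near which
$$g(x,y)=\Phi\big(x,u(x,y)\big).$$
Here $\Phi:I\times\mathbb R\to N$ is a local diffeomorphism, not necessarily injective, and $I\supset[x_0,x_1]$ is an open interval.

**Lemma 2 (redrawing).** *Let $R$ be a box, and let $C'$ be a curve that agrees with $C$ outside a compact subset of $\operatorname{int}R$. Suppose that*

- *all vertical tangencies of $C'$ in $R$ are quadratic;*
- *each segment $\{x\}\times(-\delta,\delta)$, $x_0\le x\le x_1$, crosses $C'$ transversally at least once.*

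*Then a homotopy supported in $R$ takes $g$ to a generic map with critical set $C'$. Its cusps in $R$ are the vertical tangencies of $C'$, directed as in* (D).

*Proof.* Since $R$ is a disc, $C'\cap R$ is the zero set of a function $h$ with regular value $0$. On a collar of $\partial R$, the functions $h$ and $u_y$ differ by a nowhere zero factor of constant sign. After multiplying $h$ by a nowhere zero function, we may therefore assume $h=u_y$ near $\partial R$.

By the crossing hypothesis and compactness, there is a smooth $\beta(y)\ge0$, vanishing near $y=\pm\delta$, such that $\beta h$ takes both signs on every vertical segment. For fixed $x$, the function
$$s\longmapsto\int_{-\delta}^{\delta}h\,e^{s\beta h}\,dy$$
has derivative $\int\beta h^2e^{s\beta h}\,dy>0$ and tends to $\pm\infty$ as $s\to\pm\infty$. So it equals $u(x,\delta)-u(x,-\delta)$ for a unique $s=s(x)$, which is smooth by the implicit function theorem. For $x$ near $x_0$ or $x_1$ we have $h=u_y$ on the whole segment, so $s(x)=0$. Put
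$$v(x,y)=u(x,-\delta)+\int_{-\delta}^{y}h(x,z)\,e^{s(x)\beta(z)h(x,z)}\,dz .$$
Then $v=u$ near $\partial R$, and $v_y$ is a positive multiple of $h$. The maps $\Phi\big(x,(1-t)u+tv\big)$, extended by $g$ outside $R$, form the homotopy. By (W2) and (D), the map at $t=1$ has the stated singularities. ∎

**Lemma 3 (boxes along arcs).** *Let $\alpha:[0,1]\to M$ be an embedded arc such that $g\circ\alpha$ is an immersion. Then $\alpha$ is the segment $[0,1]\times\{0\}$ in the interior of some box.*

*Proof.* Prolong $\alpha$ slightly to an open interval $I$. Thicken $g\circ\alpha$ to an immersion of a thin strip, and reparametrize the width of the strip by $\mathbb R$. This gives a local diffeomorphism $\Phi:I\times\mathbb R\to N$ with $\Phi(x,0)=g(\alpha(x))$.

Using the local inverses of $\Phi$, extend the lift $\alpha(x)\mapsto(x,0)$ to a map $(\xi,u)$ on a thin neighbourhood of the arc, with $g=\Phi(\xi,u)$. Since $\xi(\alpha(x))=x$, the function $\xi$ and a defining function $y$ of the prolonged arc are coordinates near $\alpha$. In these coordinates $g$ has the required form. ∎

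**Proposition 4.** *If a generic map $g$ has pattern $(C,P)$, then every pattern obtained from $(C,P)$ by isotopies, births and merges is the pattern of a generic map homotopic to $g$.*

*Proof.* An isotopy $\varphi_t$ of $M$ is realized by $g\circ\varphi_t^{-1}$.

*Birth.* Apply Lemma 3 to a short segment of folds. This gives a box in which $C$ is the line $y=0$. Use Lemma 2 to redraw this line as an isotopic S-shaped curve with exactly two vertical tangencies, like those of $x=y^3-y$. By (D), the two new cusps point to opposite sides. The mirror image of the S gives the other order. An isotopy returns the curve to $C$.

*Merge.* At a cusp, $\ker dg$ is tangent to $C$. So $g\circ\alpha$ is an immersion, even at its ends, and Lemma 3 applies. The cusps $(0,0)$ and $(1,0)$ point towards each other. By (W2) and (D), near these points $C$ is given by
$$x=-c_0y^2+O(y^3)\qquad\text{and}\qquad x=1+c_1y^2+O(y^3),\qquad c_0,c_1>0.$$
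Choose a small $\delta>0$, and then a sufficiently small $\eta>0$. The box $[-\eta,1+\eta]\times[-\delta,\delta]$ meets $C$ in just two arcs, shaped $\supset\ \subset$, with their ends on the left and right sides respectively.

Use Lemma 2 to redraw these arcs as two disjoint graphs over the $x$-axis, one joining the upper ends and one joining the lower ends. This is band surgery along $\alpha$. The graphs have no vertical tangencies, so no cusps remain in the box. ∎

## 4. Sufficiency

The remaining work concerns only curves and arrows on $M$.

**Proposition 5.** *Let $(C_0,P_0)$ and $(C,P)$ be patterns with $[C_0]=[C]$ and $|P_0|\equiv|P|\pmod2$. If $[C]=0$, suppose also that they are coloured and have the same $\kappa$. Then isotopies, births and merges take $(C_0,P_0)$ to $(C,P)$.*

*Proof.* **Step 1: obtain the right curve.** If we ignore the cusps, the moves can perform any band surgery. Slide the existing cusps off the ends of the arc, make a birth at each end, and merge. So it suffices to join $C_0$ to $C$ by isotopies and band surgeries, respecting the colourings if $[C]=0$.

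Write $C_0$ and $C$ as the transverse zero sets of sections $\lambda_0$ and $\lambda_1$ of the line bundle with $w_1=[C]$. If $[C]=0$, take these to be functions whose signs give the two colourings. In that case, after an isotopy of $C_0$, we may assume that both functions are positive at some point $m_+$ and both are negative at some point $m_-$.

Perturb the path $\lambda_t=(1-t)\lambda_0+t\lambda_1$ slightly, keeping its ends fixed, so that
$$\{(m,t):\lambda_t(m)=0\}\subset M\times[0,1]$$
is a smooth surface on which $t$ is a Morse function with distinct critical values. Every level $C_t=\{\lambda_t=0\}$ is nonempty, because either the bundle is nontrivial or $\lambda_t(m_+)>0>\lambda_t(m_-)$.

Between critical values, $C_t$ changes by isotopy. Near a critical point, the surface is a graph $t=t_0\pm x^2\pm y^2$ over a chart of $M$. So at a critical value either a band surgery occurs, or a small circle disappears or appears.

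In the last two cases the rest of the curve is nonempty. To delete the small circle, join it to the rest by a band. The resulting curve is isotopic to the rest. To create a small circle, reverse this surgery. If $[C]=0$, all these operations respect the colouring by the sign of $\lambda_t$.

We may therefore assume that $C_0=C$, with the same colouring if $[C]=0$.

**Step 2: a cancellation rule.** *If $p\ne q$ are cusps and the front of $p$ is the back of $q$, then $p$ and $q$ can be deleted without changing $C$ or the other cusps.*

Make a birth next to $q$, so that $q,r,r'$ are consecutive cusps and $r$ points to the side opposite to $q$ and $r'$. Then $p$ and $r$ point into the same region. Merge them along an arc in that region.

The cusps $q$ and $r'$ now lie on the two strands that continue the long sides of the band. Slide them onto these sides. Both point into the band, so we can merge them across it. This undoes the first surgery. Everything takes place in a disc around the arc and the segment from $q$ to $r'$:

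```
  │      │          │      │          │      │        │      │
  │      ├→ q       │      ├→ q       └──┬───┘        │      │
  │      │          │      │             ↓ q          │      │
p ├→     │        p ├→    ←┤ r                        │      │
  │      │          │      │             ↑ r'         │      │
  │      │          │      ├→ r'      ┌──┴───┐        │      │
  │      │          │      │          │      │        │      │

   start             birth          merge, slide       merge
```

**Step 3: obtain the right cusps.** Slide the present cusps off $P$. For each point of $P$, make a birth that creates the required cusp together with a nearby companion. The pattern is now $(C,P\sqcup E)$, and it remains to delete the set $E$ of extra cusps.

The moves preserve the invariants, so $|E|$ is even, and $\sum_{p\in E}\sigma(p)=0$ if $[C]=0$. If $E\neq\varnothing$, choose distinct $p,q\in E$, with opposite signs if $[C]=0$. It suffices to delete this pair and repeat.

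Let $\Gamma$ be the graph with a vertex for each region and an edge for each component of $C$. An edge joins the regions on its two sides, and is a loop if they coincide, as happens for a one-sided component. The graph is connected, and it is bipartite exactly when $[C]=0$.

There is a walk of *even* length in $\Gamma$ from the front of $p$ to the back of $q$. If $[C]=0$, this holds because the two regions have the same colour. Otherwise it holds because $\Gamma$ has a cycle of odd length.

We use induction on this length. If it is zero, apply Step 2. Otherwise let the walk begin with the regions $A_0,A_1,A_2$. Make a birth on each of its first two edges. This creates four cusps, which we write as back $\to$ front:
$$c:A_0\to A_1,\qquad c':A_1\to A_0,\qquad e:A_1\to A_2,\qquad e':A_2\to A_1 .$$
Step 2 deletes the pair $(p,c)$ and the pair $(e',c')$. The net effect is to replace $p$ by the cusp $e$, whose front is $A_2$. This shortens the walk by two. ∎

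**Proof of Theorem 1.** Necessity was proved in §2. Suppose that $(C,P)$ satisfies (1)–(3). Homotope $f$ to a smooth map that equals $(x,y)\mapsto(x,y^2)$ on some small coordinate disc. By (W1), perturb it to a generic map $g$. The fold persists, so $g$ has a pattern $(C_0,P_0)$ with $C_0\ne\varnothing$.

By §2, this pattern also satisfies (1)–(3). Hence $[C_0]=[C]$ and $|P_0|\equiv|P|\pmod 2$. If $[C]=0$, the two patterns have the same $|\kappa|$, and after exchanging the colours of one of them if necessary, the same $\kappa$. Proposition 5 takes $(C_0,P_0)$ to $(C,P)$ by moves, and Proposition 4 realizes these moves by a homotopy of $g$. ∎

## 5. Existence without a prescribed homotopy class

**Corollary 6** (cf. [R1, Theorem 2]). *Some generic map $M\to N$ has pattern $(C,P)$ if and only if all of the following hold.*

- (a) $[P]=[C]^2$.
- (b) *If $N$ is orientable, then $[C]=w_1(M)$.*
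- (c) *If $[C]=0$, then $|\kappa|=d\,|\chi(N)|$ for an integer $d\ge0$ such that $d=0$ or $\chi(M)\le d\,\chi(N)$, and such that $d$ is even if $M$ is orientable and $N$ is not.*
- (d) *If $[C]\ne0$, $w_1(M)\ne0$ and $[C]^2\ne w_2(M)$, then $w_2(N)\ne0$ and $\chi(N)>\chi(M)$.*

The alternative "$d=0$" is missing from the arXiv version of [R1]. It matters only for $M=S^2$, but there it is needed. Flattening $S^2$ onto a disc in $N$ gives a generic map with $\kappa=0$, whereas $d\,\chi(N)=0$ and $2\le d\,\chi(N)$ cannot both hold.

Like [R1], we use Kneser's inequality [Kn]: a map $M\to N$ of degree $d>0$ between closed orientable surfaces satisfies $\chi(M)\le d\,\chi(N)$.

*Proof.* On a closed surface, $w_2=w_1^2$, and $w_1$ is the unique class with $x^2=w_1x$ for all $x\in H^1(\,\cdot\,;\mathbb Z_2)$. Put $a=[C]+w_1(M)$, so that $a^2=[C]^2+w_2(M)$. Condition (1) says that $f^*w_1(N)=a$. Given this, (2) is equivalent to (a). The hypothesis of (d) says that $[C]\neq0$ and $a^2\ne0$.

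*Necessity.* Conditions (a) and (b) follow at once. For (c), take $d=\deg f$, replace each nonorientable surface by its orientation cover, and apply Kneser's inequality to a lift of $f$. If only $N$ is nonorientable, the lift has degree $d/2$, so $d$ is even.

For (d), we have $f^*w_2(N)=a^2\ne0$. So $w_2(N)\ne0$, and by Poincaré duality $f^*$ is injective on mod 2 cohomology. If it were bijective, it would take $w_1(N)$ to $w_1(M)$, forcing $[C]=0$. Hence $\chi(N)>\chi(M)$.

*Sufficiency.* By Theorem 1, we need a map $f$ with $f^*w_1(N)=a$, and with degree $d$ if $[C]=0$.

If $a^2=0$, there is a map $f_0$ that factors through a circle and has $f_0^*w_1(N)=a$. For $a=0$, take a constant map. Otherwise $a$ is dual to a two-sided simple closed curve, and $N$ is nonorientable by (b). Send each cross-segment of an annulus about this curve around one fixed orientation-reversing loop of $N$, and send the rest of $M$ to the base point.

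*Case $[C]\ne0$.* If $a^2=0$, take $f_0$. Otherwise (d) gives $M\cong N\#N'$ with $N'$ nonorientable. Let $\pi:M\to N$ collapse the summand $N'$, and put $a'=\pi^*w_1(N)$. Both $a$ and $a'$ have nonzero square and differ from $w_1(M)$. So each is dual to a one-sided simple closed curve with nonorientable complement. By the classification of surfaces, $\varphi^*a'=a$ for some homeomorphism $\varphi$ of $M$. Take $f=\pi\circ\varphi$.

*Case $[C]=0$.* Here $|P|$ is even by (a), so $\chi(M)\equiv\kappa\equiv d\,\chi(N)\pmod 2$. Whenever $\chi(M)$ is even, $a^2=0$ and $f_0$ has degree $0$. This settles $d=0$, so let $d>0$.

If $\chi(N)\le0$, choose a connected $d$-sheeted covering $N'\to N$ with $N'$ orientable exactly when $M$ is. For orientable $M$, use a cyclic covering of $N$ or of its orientation cover. For nonorientable $M$, we have $\pi_1N=\langle t_1,\dots,t_k\mid t_1^2\cdots t_k^2\rangle$ with $k\ge2$. Use the transitive action on $\mathbb Z/d$ in which $t_1$ acts by $j\mapsto-j$ and the other $t_i$ act by $j\mapsto1-j$. This covering is nonorientable because $t_1$ fixes $0$. By (c) and the parity above, $M$ is $N'$ with orientable handles added. Collapse the handles and project to $N$.

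If $N$ is $S^2$ or $\mathbb RP^2$, start with $f_0$ when $\chi(M)$ is even. When $\chi(M)$ is odd, start with the degree one map $M\to\mathbb RP^2$ that collapses orientable handles. Pinch off a sphere from $M$ and map it to $N$ through the universal covering. This changes the signed degree by any integer if $N=S^2$, and by any even integer if $N=\mathbb RP^2$. In the latter case $d\equiv\chi(M)\pmod2$, so in both cases we reach $d$. ∎
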